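\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\cosech}{cosech}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A SHORT PROOF OF THE COLLAR THEOREM]{A SHORT PROOF OF THE COLLAR THEOREM\\ FOR COMPLETE SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buser and Rodr\'{\i}guez recently extended the collar theorem, with its sharp constant, to complete surfaces of curvature bounded below. We give a short, self-contained proof. The width of the collar comes from three applications of the hinge inequality to a distant point on a geodesic ray, and an infinite cyclic covering reduces the compact case to the non-compact one. No decomposition into Y-pieces and no comparison of polygons is needed.
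\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Throughout, surfaces are smooth, connected and orientable, and homotopies of closed curves are free and disregard orientation. Fix $k>0$ and a complete Riemannian surface $S$ without boundary whose curvature satisfies $K\ge -k^2$. A simple closed geodesic $\g$ in $S$, of length $L(\g)$, has the neighborhoods
\begin{equation*}
C(d)=\{x\in S \mid \dist(x,\g)<d\},\qquad d>0 .
\end{equation*}
Its \emph{collar width} $d_\g$ is the supremum of those $d$ such that $C(d')$ is homeomorphic to $\Sone\times(-1,1)$ whenever $0<d'\le d$. The collar theorem compares $d_\g$ with the number
\begin{equation*}
w(\g)=\frac1k\,\arccosh\coth\Big(\frac k2\,L(\g)\Big)
=\frac1k\,\arcsinh\cosech\Big(\frac k2\,L(\g)\Big).
\end{equation*}

Collars on hyperbolic surfaces go back to Keen \cite{Ke}. For compact surfaces of genus at least two and homotopically nontrivial $\g$, the bound $d_\g>w(\g)$ is due to Randol \cite{Ra} in constant curvature, to Chavel and Feldman \cite{CF} in variable negative curvature, and to Buser \cite{Bu} under the sole condition $K\ge-k^2$. Buser and Rodr\'{\i}guez then removed the compactness assumption \cite[Theorem 1.1]{BR}. The purpose of this note is to give a simpler proof of their theorem:

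\begin{theorem}[Buser--Rodr\'{\i}guez]\label{t:a}
Suppose that the complete orientable surface $S$ has curvature $K\ge-k^2$ and is not a closed torus. Then every homotopically nontrivial simple closed geodesic $\g$ in $S$ satisfies
\begin{equation*}
d_\g\ge w(\g).
\end{equation*}
\end{theorem}

A few more lines give the three companion estimates of \cite[Theorems 1.2--1.4]{BR}. In each of them $S$ is complete and orientable with $K\ge-k^2$.

\begin{theorem}\label{t:b}
Any two disjoint, non-homotopic, homotopically nontrivial simple closed geodesics $\g$, $\mu$ in $S$ satisfy $\dist(\g,\mu)\ge w(\g)+w(\mu)$. Equivalently, their collars of widths $w(\g)$ and $w(\mu)$ are disjoint.
\end{theorem}

\begin{theorem}\label{t:c}
If $S$ is not a torus, then any two intersecting, non-homotopic, homotopically nontrivial simple closed geodesics $\g$, $\eta$ in $S$ satisfy
\begin{equation*}
\sinh\Big(\frac k2\,L(\g)\Big)\sinh\Big(\frac k2\,L(\eta)\Big)\ge1 .
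\end{equation*}
\end{theorem}

\begin{theorem}\label{t:d}
If $S$ is not a sphere and the simple closed geodesic $\g$ bounds an open disk $D_\g$, then $C(d)\setminus D_\g$ is homeomorphic to $\Sone\times[0,1)$ for $0<d\le w(\g)$.
\end{theorem}

The proof in \cite{BR} starts from the decomposition of complete surfaces in \cite{PRT}. It treats compact Y-pieces by \cite{Bu}, and handles collared ends and Y-pieces with cusps through new comparison theorems for right-angled triangles and open-ended quadrilaterals.

Here we cut $S$ along $\g$ and, if a resulting piece is compact, pass to an infinite cyclic covering of it. Every interior point then emits a ray. We show that this ray makes an obtuse angle with every perpendicular of length less than $w(\g)$ from the point to the boundary (Proposition \ref{p:ray}). So the distance to $\g$ has no critical value in $(0,w(\g))$, and the theorem follows.

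The tools are classical. Critical points of distance functions and the isotopy lemma (Lemma \ref{l:flow}) come from Grove and Shiohama \cite{GS}. The hinge inequality (Lemma \ref{l:hinge}) is Toponogov's \cite{To}, and our proof of it is the usual one by support functions, as in \cite{K}, \cite{M}. We prove both lemmas because we use them on surfaces with boundary. Applying the hinge inequality at both ends of a segment is the device of Gromov's lemma on critical points \cite{G}. Applying it around a closed geodesic is familiar from the work of Cheeger and Gromoll \cite{CG} in nonnegative curvature, where a ray starting on a closed geodesic must be orthogonal to it. What appears to be new is that these two estimates combine to give exactly $w(\g)$, and that a covering then settles the compact case.

Sections \ref{sec:Background}--\ref{sec:Proof} contain the whole proof of Theorem \ref{t:a}. The other three theorems are deduced in Section \ref{sec:Others}.

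\section{Background and technical results}
\label{sec:Background}

We rescale the metric so that $k=1$. Geodesics are parametrized by arc length and need not be minimizing.

\begin{definition}
A \emph{bordered surface} is a metrically complete Riemannian surface $M$ with nonempty boundary, each component of which is a closed geodesic. There may be infinitely many components. Distances are measured by curves in $M$.
\end{definition}

Small half-disks at boundary points are convex. So, as in the Hopf--Rinow theorem, closed bounded subsets of $M$ are compact and any two points are joined by a minimizing geodesic. A geodesic tangent to $\p M$ is contained in $\p M$. Hence a geodesic through an interior point can meet $\p M$ only at its endpoints, and only transversally. If $M$ is not compact, then every interior point is the origin of a \emph{ray}, that is, a geodesic defined on $[0,\infty)$ all of whose segments are minimizing: take a limit of minimizing geodesics to a divergent sequence of points. Such a ray stays in the interior.

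Suppose now that $\p M$ is compact, and put
\begin{equation*}
\rho(x)=\dist(x,\p M),\qquad Z(d)=\{x\in M\mid\rho(x)<d\}.
\end{equation*}
For an interior point $p$, let $U_p$ be the set of initial vectors of the shortest geodesics from $p$ to $\p M$. These geodesics arrive orthogonally at $\p M$. The point $p$ is \emph{regular} if some $v\in T_pM$ satisfies $\langle v,u\rangle<0$ for all $u\in U_p$, and \emph{critical} otherwise.

\begin{lemma}[Isotopy lemma]\label{l:flow}
Let $M$ be a bordered surface with compact boundary, let $w>0$, and suppose that all points with $0<\rho<w$ are regular. Then there is a retraction $P:Z(w)\to\p M$ such that $(P,\rho):Z(w)\to\p M\times[0,w)$ is a homeomorphism.
\end{lemma}

\begin{proof}
Limits of shortest geodesics to $\p M$ are again shortest. So if $v$ is as in the definition of a regular point $p$, any smooth extension of $v$ has the same property at all points near $p$. Close to $\p M$ the function $\rho$ is smooth and $U_p=\{-\nabla\rho\}$. A partition of unity therefore gives a smooth vector field $X$ on $Z(w)$, equal to $\nabla\rho$ near $\p M$, with $\langle X,u\rangle<0$ whenever $u\in U_p$ and $0<\rho(p)<w$.

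Let $0<b<w$. By compactness there is $\e>0$ with $\langle X,u\rangle\le-\e$ whenever $u\in U_p$ and $0<\rho(p)\le b$. If $x(t)$ is the integral curve of $-X$ starting at such a point $p$, the first variation formula gives
\begin{equation*}
\rho(x(t))\le\rho(p)+t\langle X,u\rangle+o(t)\le\rho(p)-\e t+o(t)\qquad(t\to0^+).
\end{equation*}
Thus, within the compact set $\{\rho\le b\}$, the function $\rho$ increases along the flow of $X$ at rate at least $\e$. Followed backwards, the flow line through any $x\in Z(w)$ must therefore reach $\p M$ in finite time. It does so transversally, so the point of arrival $P(x)$ depends continuously on $x$. Followed forwards, it leaves $\{\rho\le b\}$ for every $b<w$. Hence $\rho$ takes each value in $[0,w)$ exactly once on each flow line, and $(P,\rho)$ is a continuous bijection. It is proper, and so it is a homeomorphism.
\end{proof}

\section{Comparison arguments}
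\label{sec:Comparison}

In this section $M$ is a bordered surface with $K\ge-1$. In the first lemma the geodesic $c$ may be closed and may run along $\p M$.

\begin{lemma}[Hinge inequality]\label{l:hinge}
Let $z$ be an interior point of $M$ and $c:[0,\ell]\to M\setminus\{z\}$ a geodesic. Suppose that a minimizing geodesic from $c(0)$ to $z$ has length $r$ and makes the angle $\alpha$ with $c'(0)$. Then
\begin{equation*}
\cosh\dist(z,c(\ell))\le\cosh r\cosh\ell-\sinh r\sinh\ell\cos\alpha .
\end{equation*}
\end{lemma}

\begin{proof}
Put $f(t)=\cosh\dist(z,c(t))$. Given $t_0\in[0,\ell)$, let $\sigma:[0,a]\to M$ be any minimizing geodesic from $z$ to $c(t_0)$, and let $E$ be the parallel field along $\sigma$ with $E(a)=c'(t_0)$. For $t\in[0,\ell]$ near $t_0$, the curve
\begin{equation*}
\sigma_t(s)=\exp_{\sigma(s)}\Big((t-t_0)\,\frac{\sinh s}{\sinh a}\,E(s)\Big),\qquad 0\le s\le a,
\end{equation*}
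joins $z$ to $c(t)$. It is defined a priori in a slight extension of $M$ beyond its boundary, but it lies in $M$. This is clear if $\sigma$ avoids $\p M$. Otherwise $\sigma$ meets $\p M$ only at $s=a$, transversally. The signed distance to $\p M$ (positive inside $M$) then decreases along $\sigma_t$ on a fixed interval $[a-\delta,a]$ and is nonnegative at $s=a$, while the rest of $\sigma_t$ stays in the interior.

Let $\lambda(t)=L(\sigma_t)$ and $m=\langle c'(t_0),\sigma'(a)\rangle$. Since the curves $t\mapsto\sigma_t(s)$ have zero acceleration, the variation formulas read $\lambda'(t_0)=m$ and
\begin{equation*}
\lambda''(t_0)=\frac{1-m^2}{\sinh^2a}\int_0^a\big(\cosh^2s-K(\sigma(s))\sinh^2s\big)\,ds\le(1-m^2)\coth a .
\end{equation*}
So the smooth function $F=\cosh\lambda$ satisfies
\begin{equation}\label{eq:support}
F\ge f,\qquad F(t_0)=f(t_0),\qquad F'(t_0)=m\sinh a,\qquad F''(t_0)\le F(t_0).
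\end{equation}

For $\e>0$ let $h(t)=\cosh r\cosh t+(\e-\sinh r\cos\alpha)\sinh t$, so that $h''=h$ and $h(0)=f(0)$. Apply \eqref{eq:support} at $t_0=0$ with the given minimizing geodesic, for which $m=-\cos\alpha$. It shows that $f<h$ for small $t>0$. If $f(\ell)\ge h(\ell)$, then $f-h$ has a negative minimum at some $t_0\in(0,\ell)$. The corresponding function $F-h$ also has a local minimum at $t_0$, although $(F-h)''(t_0)\le(F-h)(t_0)<0$. This is impossible. Hence $f(\ell)<h(\ell)$, and we let $\e\to0$.
\end{proof}

The next proposition is the main step. By a \emph{perpendicular} from an interior point $p$ to a boundary component $\beta$ we mean a geodesic in $M$ that starts at $p$ and ends orthogonally on $\beta$.

\begin{proposition}\label{p:ray}
Suppose that $M$ is non-compact or has positive genus. Then at every interior point $p$ there is a unit vector $v$ with the following property: if $c:[0,d]\to M$ is a perpendicular from $p$ to any boundary component $\beta$ and $d<w(\beta)$, then $\langle v,c'(0)\rangle<0$.
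\end{proposition}

\begin{proof}
Assume first that $M$ is not compact, and let $v$ be the initial vector of a ray from $p$. Let $c:[0,d]\to M$ be a perpendicular from $p$ to $\beta$ with $\langle v,c'(0)\rangle\ge0$. We must show that $d\ge w(\beta)$.

Write $q=c(d)$ and $L=L(\beta)$. Let $z$ be the point of the ray at distance $s>d$ from $p$, and join $q$ to $z$ by a minimizing geodesic, of length $r\ge s-d$. This geodesic points into $M$, so it makes an angle $\theta\in[0,\pi/2]$ with the inner normal $-c'(d)$, and the angle $\pi/2-\theta$ with one of the two directions of $\beta$. We apply Lemma \ref{l:hinge} three times: along $c$ from $p$ to $q$, along $c$ from $q$ back to $p$, and once around $\beta$ from $q$ to $q$. This gives
\begin{align}
\cosh r&\le\cosh s\cosh d,\label{eq:h1}\\
\cosh s&\le\cosh r\cosh d-\sinh r\sinh d\cos\theta,\label{eq:h2}\\
\cosh r&\le\cosh r\cosh L-\sinh r\sinh L\sin\theta.\label{eq:h3}
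\end{align}
Substituting \eqref{eq:h2} into \eqref{eq:h1}, and rearranging \eqref{eq:h3}, we obtain
\begin{equation*}
\tanh r\cos\theta\le\frac{\cosh^2d-1}{\sinh d\cosh d}=\tanh d,
\qquad
\tanh r\sin\theta\le\frac{\cosh L-1}{\sinh L}=\tanh\frac L2 .
\end{equation*}
Both left-hand sides are nonnegative, so we may square and add:
\begin{equation*}
\tanh^2r\le\tanh^2d+\tanh^2\frac L2 .
\end{equation*}
Now let $s\to\infty$. Then $r\to\infty$, and so $\tanh^2(L/2)\ge1-\tanh^2d=1/\cosh^2d$. This says that $\cosh d\ge\coth(L/2)$, that is, $d\ge w(\beta)$.

Assume next that $M$ has positive genus. Cut $M$ along a non-separating simple closed curve in its interior, and paste copies of the result, indexed by $\ZZ$, into a chain. This is an infinite cyclic covering $\widehat M\to M$. With the lifted metric, $\widehat M$ is complete and non-compact and has $K\ge-1$. The cut avoids $\p M$, so each boundary component of $\widehat M$ is a closed geodesic of the same length as its image. Apply the first case at a lift of $p$, and let $v$ be the projection of the vector obtained. Perpendiculars from $p$ lift to perpendiculars of the same length, so $v$ has the required property.
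\end{proof}

\section{Proof of Theorem \ref{t:a}}
\label{sec:Proof}

Put $w=w(\g)$ and cut $S$ along $\g$. Since $S$ is orientable, we get one or two bordered surfaces, whose boundaries together consist of two copies of $\g$. Let $M$ be one of these surfaces. If $M$ were compact of genus zero, it would be a disk or an annulus. In the first case $\g$ would be homotopically trivial, and in the second $S$ would be a torus. So Proposition \ref{p:ray} applies, and shows that all points of $M$ with $0<\rho<w$ are regular. By Lemma \ref{l:flow}, $Z(w)$ is homeomorphic to $\p M\times[0,w)$, with $\rho$ as second coordinate.

A shortest curve in $S$ from a point to $\g$ meets $\g$ only at its end, so $\rho$ agrees with $\dist(\cdot,\g)$. Pasting the two copies of $\g$ together again, we obtain a homeomorphism
\begin{equation}\label{eq:product}
C(w)\longrightarrow\g\times(-w,w)
\end{equation}
that takes $\g$ to $\g\times\{0\}$ and $C(d)$ onto $\g\times(-d,d)$ for every $0<d\le w$. Therefore $d_\g\ge w$. \hfill\qedsymbol

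\section{Proof of Theorems \ref{t:b}, \ref{t:c} and \ref{t:d}}
\label{sec:Others}

\begin{proof}[Proof of Theorem \ref{t:b}]
A shortest geodesic $g$ from $\g$ to $\mu$ meets these curves only at its endpoints, and orthogonally. Cut $S$ along $\g\cup\mu$ and let $M$ be the piece containing $g$. There $g$ joins a copy $\g'$ of $\g$ to a copy $\mu'$ of $\mu$.

Suppose that $M$ is compact of genus zero. It is not an annulus, because $\g$ and $\mu$ are not homotopic. So it has a third boundary component, which by symmetry we may take to be the other copy $\g''$ of $\g$. Take copies $M_0=M,M_1,M_2,\dots$ of $M$, and paste $\g''$ in $M_j$ to $\g'$ in $M_{j+1}$ as they were pasted in $S$. The result is a smooth non-compact bordered surface with $K\ge-1$, whose boundary still contains the curves $\g'$ and $\mu'$ of $M_0$. We replace $M$ by it.

Proposition \ref{p:ray} now applies in every case. If $L(g)<w(\g)+w(\mu)$, some interior point $p$ of $g$ divides it into a perpendicular to $\g'$ shorter than $w(\g)$ and a perpendicular to $\mu'$ shorter than $w(\mu)$. Their initial vectors at $p$ are opposite, so they cannot both have negative inner product with $v$. Hence $L(g)\ge w(\g)+w(\mu)$.
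\end{proof}

\begin{remark}
In \cite[Theorem 1.2]{BR} the disjointness is worded for the maximal widths $d_\g$ and $d_\mu$. We state it for $w(\g)$ and $w(\mu)$ because maximal collars can overlap. For example, double a hyperbolic Y-piece whose three boundary geodesics have length $\ell$. Let $D$ be their mutual distance, and $2h$ the length of a shortest essential arc in the Y-piece from one of them to itself. The formulas for right-angled pentagons give $2\sinh(D/2)\sinh(\ell/4)=1$ and $\sinh h\sinh(\ell/4)=\cosh(\ell/2)$. So each of the three geodesics has collar width at least $\min\{h,D\}>D/2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:c}]
If the inequality fails, then $L(\eta)/2<w(\g)$. Since $\eta$ meets $\g$, it then lies in the cylinder \eqref{eq:product}. A homotopically nontrivial simple closed curve in this cylinder is homotopic to its core $\g$, contrary to the hypothesis.
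\end{proof}

\begin{proof}[Proof of Theorem \ref{t:d}]
The bordered surface $M=S\setminus D_\g$ has one boundary component and is not a compact disk, since $S$ is not a sphere. So it is non-compact or has positive genus. By Proposition \ref{p:ray} and Lemma \ref{l:flow}, the set $C(d)\setminus D_\g=Z(d)$ is homeomorphic to $\g\times[0,d)$ for $0<d\le w(\g)$.
\end{proof}

\end{document}
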